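# A sharp time–space threshold for monotone minimal perfect hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monotone minimal perfect hash function maps each of $n$ keys from a universe of size $u$ to its rank. Two solutions have been known since 2009: $O(n\log\log u)$ bits with constant query time, and $O(n\log\log\log u)$ bits with query time $O(\log\log u)$. We prove that their advantages cannot be combined. In a range that includes all universes $u=n^c$ with $c>1$, the optimal space for constant time is $(1\pm o(1))\,n\log\log u$ bits. Saving any constant fraction of this space forces query time $\Omega(\log\log u)$, which is tight. The lower bounds hold for randomized structures in the cell-probe model.

## 1. Introduction

Logarithms are binary. Let $u=2^w$ and $L=\lceil\log w\rceil$. A *monotone minimal perfect hash function* (MMPHF) for an $n$-element set $S\subseteq\{0,1\}^w$ returns $|\{y\in S:y<x\}|$ on every input $x\in S$. It may answer arbitrarily outside $S$, and it has no access to $S$.

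### Previous results

Belazzougui, Boldi, Pagh and Vigna [2] introduced the problem and gave two solutions:

- $O(nL)$ bits and $O(1)$ time;
- $O(n\log L)$ bits and $O(L)$ time.

Assadi, Farach-Colton and Kuszmaul [1] proved that $\Omega(n\log L)$ bits are necessary for a wide range of $u$, regardless of time. Kosolobov [5] simplified their proof and extended it to the tight bound $\Omega(n\min\{\log\log\log(u/n),\log n\})$.

This leaves open whether optimal space, or even $o(nL)$ bits, is compatible with constant time. To my knowledge, no stronger lower bound was known for fast queries. The predecessor lower bounds of Pătraşcu and Thorup [6, 7] do not apply directly, since their hard queries lie outside $S$. (The literature is cited from memory.)

### Model

A scheme with *$s$ bits per key* encodes each $S$ in $\lfloor sn\rfloor$ bits, divided into cells of $W$ bits, where $w\le W\le w^{O(1)}$. Queries probe cells adaptively. Computation and a shared random tape are free.

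The scheme has *accuracy $\alpha$ with $t$ probes* if, for every $S$, a uniform $x\in S$ is answered correctly within $t$ probes with probability at least $\alpha$. An ordinary MMPHF has $\alpha=1$.

### New results

Fix $\gamma\in(0,1)$. The *main range* is
$$2^{w^\gamma}\le n\le u^{1-\gamma}.$$
Asymptotics are for $w\to\infty$. Constants may depend on $\gamma$ and on the exponent bounding $W$.

**Theorem 1 (lower bound).** In the main range, every scheme of accuracy $\alpha$ with $t\ge1$ probes satisfies
$$s\ \ge\ \alpha L-O\big(t\log(2+L/t)\big).$$
If $\alpha=1$ and $t=O(1)$, then $s\ge(1-o(1))L$ in the wider range $w^{\omega(1)}\le n\le u^{1-\gamma}$.

**Theorem 2 (upper bound).** For every integer $0\le d\le L$, there is a word-RAM MMPHF with worst-case query time $O(d+1)$ that uses
$$n\big(L-d+2\log L+O(1)\big)+O(w)\quad\text{bits}.$$

**Corollary 3 (threshold).** In the main range:

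1. The optimal space for constant query time is $n\log\log u\pm O(n\log\log\log u)$ bits.
2. For fixed $\varepsilon>0$ and $3\log L\le s\le(1-\varepsilon)L$, the optimal query time is $\Theta(\log\log u)$, both in the worst case and in expectation.

Thus the first structure of [2] has asymptotically optimal space for its time, and the second has asymptotically optimal time for its space. The method also applies when the keys are available.

**Theorem 4 (sorted tables).** In the main range, suppose $S$ is stored in a sorted table with an additional index of $sn$ bits. If the rank of every member can be found with $t\ge1$ probes to the table and index together, then $(s+1)t=\Omega(L)$.

The short-distance algorithm of the source paper, by Belazzougui, Boldi and Vigna [3], ranks members in constant time. Theorem 4 therefore shows that its $O(n\log w)$-bit index is optimal.

### Approach and credit

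The key idea of [3] is that fat binary search over prefix lengths can start from a short interval supplied by a small stored function. Stored bits can then replace search steps. Theorem 2 applies this idea, with each bit of a per-key hint replacing one step.

Theorem 1 is a converse. Our hard instance hides a prefix length inside nested random intervals, as in the recursion of that search. The proof has two parts:

- A scheme with $s$ bits per key yields a structure that answers *fresh* queries, whose irrelevant suffixes have been redrawn, with probability about $2^{-s}$.
- With $o(L)$ probes, fresh queries can be answered with probability at most $w^{-1+o(1)}$.

The second part borrows the publication of cells and the growing number of subproblems from [6, 7], and it uses standard correlated rejection sampling. To reach such a small success probability, we preserve the query distribution exactly and turn the algorithm into a predictor that makes at most one mistake per probe.

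## 2. The upper bound

Every $r$-element set of $O(w)$-bit keys has a minimal perfect hash function of $O(r+w)$ bits with constant evaluation time [4]. Hence any $j$-bit function on the set can be *stored* in $rj+O(r+w)$ bits and evaluated in constant time, with arbitrary values outside the set.

We also use the constant-time MMPHF of [2], which takes $O(rL+w)$ bits for $r$ keys. Bucketing, signatures and exception handling below follow [2]. The markers follow [8].

**Proof of Theorem 2.** Let $b=L^2$, and assume $w$ is large enough that $b\ge2$. If $n<b$, store the ranks directly. Otherwise cut the sorted set into buckets of $b$ keys, letting the last bucket have between $b$ and $2b-1$ keys. Let $q(x)$ be the longest common prefix of the bucket containing $x$.

If a bucket has longest common prefix $q$, the $w$-bit string $q10\cdots0$ is larger than its minimum and at most its maximum. These strings are therefore distinct and ordered like the buckets. A constant-time MMPHF on them takes $O(n+w)$ bits. We also store each key's offset in its bucket, at $2\log L+O(1)$ bits per key. It remains to recover $|q(x)|$.

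*Search.* Write $[z]_j$ for the integer $z$ with its lowest $j$ bits cleared. For each bucket prefix $q$ and each $0\le j\le L$, put the prefix of $q$ of length $[|q|]_j$ into a set $P$ of markers. Then $|P|=O(n/L)$.

Store with each key the hint $[|q(x)|]_d$, which takes $L-d$ bits. A query sets $z$ to this hint and runs the following search.

> For $j=d-1,\dots,0$: if $z+2^j<w$ and $x[0..z+2^j)\in P$, set $z\leftarrow z+2^j$.

Each tested length is the 2-fattest number of the current interval $(z,z+2^{j+1})$.

Before step $j$, we have $x[0..z)\in P$, $2^{j+1}\mid z$, and $z\ge[|q(x)|]_{j+1}$. This invariant is preserved: if $z<[|q(x)|]_j$, then $z+2^j=[|q(x)|]_j$ and the test succeeds. The search therefore ends at a marker $p$ with $q(x)\preceq p\preceq x$, where $\preceq$ is the prefix order.

The keys with prefix $p$ form a contiguous range of $S$. The bucket of $x$ either has longest common prefix exactly $p$ or crosses one of the two ends of this range. So $p$ leaves at most three candidates for $|q(x)|$. Store these with $p$, using $O(n+w)$ bits in total, and give each key a two-bit tag selecting the correct one.

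*Membership tests.* Store an $O(\log L)$-bit universal-hash signature for each marker, in an array addressed by a fixed perfect hash function for $P$. A non-marker passes the signature test with probability at most $L^{-2}$.

Call a key *exceptional* if one of the at most $L$ tests in its error-free search gives a false positive. Some choice of signature function has at most $n/L$ exceptional keys. Mark them with the fourth tag value and store their $|q(x)|$ explicitly, in $O(n+w)$ further bits. ∎

## 3. The hard distribution

### Parameters

Choose integers $B\ge2$ and $k\ge1$, and put
$$D=B^k,\qquad V=\sum_{j=0}^{\min(t,k)}\binom kj(B-1)^j,\qquad a=\lceil\log(4WD^7)\rceil .$$
Note that $D\ge2k$. We assume
$$2akD\le\log(u/n),\qquad 4a2^k\le\log n. \tag{1}$$

Set $\ell_k=\lambda_k=0$. For $i=k-1,\dots,0$, define
$$b_i=a2^{k-i},\qquad h_i=b_i+\ell_{i+1},\qquad \ell_i=Bh_i,\qquad \lambda_i=b_i+\lambda_{i+1}.$$
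Then $\lambda_i=2a(2^{k-i}-1)$ and $\ell_0=\sum_i B^{i+1}b_i\le2akD$. By (1), we have $2^{\lambda_0}\le\sqrt n$ and $n\le2^{w-\ell_0}$.

Let
$$N=2^{\lambda_0}\lfloor n/2^{\lambda_0}\rfloor,\qquad N_i=N2^{-\lambda_i},\qquad \tau_i=2^{\lambda_i/2}.$$
Thus $n-N<\sqrt n$ and $N\ge n/2$. Since $\lambda_i/2=\lambda_{i+1}+a$,
$$N_i\tau_i=N/\tau_i=2^{-a}N_{i+1}\qquad(i<k). \tag{2}$$

### The forest

Take a forest with $N_0$ roots. Each node $v$ at level $i<k$ has one child $ve$ for every *label* $e\in\{0,1\}^{b_i}$. There are $N_i$ nodes at level $i$, and $N$ leaves.

Each node $v$ has a prefix $p_v$. The $\ell_i$ bit positions following the prefix of a level-$i$ node form its *window*. For $i<k$, the window consists of $B$ *blocks* of length $h_i$, numbered from $0$.

A root's prefix is its number in $\{0,\dots,N_0-1\}$, written with $w-\ell_0$ bits. Each internal node $v$ at level $i$ independently draws a uniform $J_v\in\{0,\dots,B-1\}$ and a uniform *filler* $r_v\in\{0,1\}^{J_vh_i}$. Its children have prefixes
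$$p_{ve}=p_v\,r_v\,e .$$
So block $J_v$ of the window of $v$ consists of the label followed by the child's window.

Let $T$ denote all these random choices, $T_{<i}$ those at levels less than $i$, and $T_v$ those in the subtree rooted at $v$.

A *fresh query for a leaf $v$* is $p_v$ followed by uniform bits, up to total length $w$. If $v_0,\dots,v_k=v$ is the path from a root to $v$, the *route* of $v$ is $(J_{v_0},\dots,J_{v_{k-1}})$.

**Fact 5.** Fix a node at level $i<k$. Draw its subtree's random choices, a uniform leaf below it, and a fresh query for that leaf. Then $(J_{v_i},\dots,J_{v_{k-1}})$ and the query's content in the node's window are independent and uniform.

*Proof.* The choices along the path have the same distribution for every sequence of labels. Conditional on the $J$'s, the window is a concatenation of independent uniform fillers, labels and suffix bits. ∎

### The key set

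Given $T$, draw independently one fresh query $x_v$ for each leaf $v$. The set $S$ consists of these $N$ keys and $n-N$ padding keys. The padding keys are the first $n-N$ strings whose leading $w-\ell_0$ bits encode $N_0$. They exist because $N_0<n\le 2^{w-\ell_0}$ and $n-N<2^{\lambda_0}\le2^{\ell_0}$. In particular, $1^w\notin S$.

The rank of $x_v$, in binary, is the number of its root followed by the labels on its path. It depends only on $v$, and we denote it by $\operatorname{rank}(v)$.

## 4. Fresh queries are hard

**Lemma 6.** Fix a deterministic $t$-probe algorithm. Let its memory of $m\le4N$ cells be an arbitrary function of $T$. For random $T$, a uniform leaf $v$ and a fresh query for $v$, the algorithm returns $\operatorname{rank}(v)$ with probability at most
$$\theta:=4V/D.$$

We first give a sampling tool. For a function $F:\{0,1\}^j\to[m]\cup\{\bot\}$ with $0\le j\le w$, call a cell $c\in[m]$ *heavy* at threshold $\tau$ if $\Pr_\beta[F(\beta)=c]>1/\tau$ for uniform $\beta$. Otherwise call it *light*. There are at most $\tau$ heavy cells.

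**Lemma 7.** For every $\tau\ge1$ and integer $R\ge1$, there is a random seed $\omega$ that determines a set $\Lambda(\omega)$ of at most $R$ cells and a string $\beta_F(\omega)$ for every $F$. For each fixed $F$:

1. $\beta_F(\omega)$ is exactly uniform on the domain of $F$;
2. $F(\beta_F(\omega))$ is a light cell outside $\Lambda(\omega)$ with probability at most $m/(\tau R)$.

*Proof.* The seed contains independent uniform pairs $(c_j,\xi_j)\in[m]\times[0,1/\tau]$ for $j\ge1$, and auxiliary randomness for each $F$. Put $\Lambda=\{c_1,\dots,c_R\}$.

Let $\mu(c)=\Pr_\beta[F(\beta)=c]$, and let $\rho$ be the total mass of the light cells. Draw a uniform $\beta$. If $F(\beta)$ is not a light cell, return $\beta$. Otherwise find the first $j$ for which $c_j$ is light and $\xi_j<\mu(c_j)$, and return a uniform element of $F^{-1}(c_j)$.

Each trial accepts a given light cell $c$ with probability $\mu(c)\tau/m$. The accepted cell is therefore $c$ with probability $\mu(c)/\rho$, which proves (1). The probability in (2) is at most
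$$\rho(1-\rho\tau/m)^R\le\rho e^{-\rho\tau R/m}\le m/(\tau R).\qquad∎$$

**Proof of Lemma 6.** Put $\delta=D^{-2}$.

**Step 1: the rank reveals the route.** The last label occupies $2a$ positions of the query, determined by the route. The $D$ routes give pairwise disjoint sets of positions. Given a claimed rank, take its last $2a$ bits and output the first route whose positions in the query contain those bits. If there is none, output any route.

By Fact 5, some wrong route matches the true last label with probability at most $D2^{-2a}\le1/D$. It therefore suffices to prove that every $t$-probe algorithm outputs the route with probability at most
$$V/D+3k\delta. \tag{3}$$
Indeed, $3k\delta\le 3/(2D)$ and $V\ge1$, so the total is at most $4V/D$. From now on the algorithm outputs a route.

**Step 2: an exposure process.** We run rounds $i=0,\dots,k-1$, using independent seeds $\omega_i$ from Lemma 7 with threshold $\tau_i$ and $R_i=4D^2N/\tau_i$. The failure probability in Lemma 7(2) is then at most $\delta$.

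Before round $i$, some cells are *exposed*, and each level-$i$ node $v$ has a map $\varphi_v:\{0,1\}^{\ell_i}\to\{0,1\}^w$ such that $\varphi_v(y)$ begins with $p_vy$. Initially no cell is exposed, and $\varphi_v(y)=p_vy$ at the roots.

Let $A_v(y)$ be the first cell probed on input $\varphi_v(y)$ that was not exposed before round $i$. If there is none, let $A_v(y)=\bot$. The function $A_v$ is determined by $\varphi_v$ and the exposed cells with their contents. For a string $\sigma$ of between $1$ and $B$ whole blocks, define
$$F_{v,\sigma}(\beta)=A_v(\sigma\beta),\qquad |\beta|=\ell_i-|\sigma|.$$

Round $i$ does three things.

- **(a)** For each level-$i$ node $v$ and each nonempty whole-block prefix $\sigma$ of $r_v$, expose all cells that are heavy for $F_{v,\sigma}$ at threshold $\tau_i$.
- **(b)** Expose $\Lambda(\omega_i)$.
- **(c)** For each child $ve$ and each $y\in\{0,1\}^{\ell_{i+1}}$, put $\sigma=r_vey$ and define
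$$\varphi_{ve}(y)=\varphi_v\big(\sigma\,\beta_{F_{v,\sigma}}(\omega_i)\big).$$

By (2), the round exposes at most $BN_i\tau_i+R_i\le5D^22^{-a}N_{i+1}$ cells.

Let $Z_i$ list the contents of the cells exposed before round $i$, by round and then by address, padded to a fixed length. This length, in bits, is at most
$$5kWD^22^{-a}N_i\le\delta^2N_i. \tag{4}$$

Put $G_i=(T_{<i},\omega_{<i})$. The pair $(G_i,Z_i)$ determines the whole process before round $i$: we can replay each earlier round, compute the addresses it exposes, and read their contents from $Z_i$.

**Step 3: the process generates a fresh query.** Choose a uniform leaf $v$, independently of $T$ and the seeds. Let its path be $v_0,\dots,v_k$, with labels $e_0,\dots,e_{k-1}$. Let $X$ be the value of $\varphi_v$ on the empty string, and let $Y_i$ be the content of $X$ in the window of $v_i$. By (c), $X=\varphi_{v_i}(Y_i)$ for all $i$, and for $i<k$,
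$$Y_i=\sigma_i\,\beta_{F_i}(\omega_i),\qquad\text{where }\sigma_i=r_{v_i}e_iY_{i+1}\text{ and }F_i=F_{v_i,\sigma_i}. \tag{5}$$

*Claim.* Conditional on $(T,v,\omega_{<i})$, the string $Y_i$ is distributed as the content of a fresh query for $v$ in the window of $v_i$.

We use downward induction on $i$. The case $i=k$ is trivial. By the claim for $i+1$, the law of $Y_{i+1}$ given $(T,v,\omega_{\le i})$ depends only on $(T,v)$. Hence $\omega_i$ is independent of the tuple $(T,v,\omega_{<i},Y_{i+1})$. This tuple determines $F_i$. By Lemma 7(1), $\beta_{F_i}(\omega_i)$ is uniform conditional on the tuple, and (5) gives the claim for $i$.

The case $i=0$ says that, given $(T,v)$, the string $X$ is exactly a fresh query for $v$. So it suffices to prove (3) for input $X$.

Say that round $i$ *fails* if $F_i(\beta_{F_i}(\omega_i))$ is a light cell for $F_i$ outside $\Lambda(\omega_i)$. By the same independence and Lemma 7(2), each round fails with probability at most $\delta$.

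**Step 4: a predictor with at most $t$ mistakes.** Let $c_i=A_{v_i}(Y_i)$. Define a guess $g_i$ for $J_{v_i}$ as follows.

- If $c_i=\bot$, the algorithm finishes on $X$ using only exposed cells. Let $g_i$ be coordinate $i$ of its output.
- Otherwise, let $g_i$ be the least $j\in\{0,\dots,B-1\}$ such that $c_i$ is heavy for $F_{v_i,\sigma}$, where $\sigma$ consists of the first $j+1$ blocks of $Y_i$.

Such a $j$ exists, because for $j=B-1$ the cell $c_i$ has probability $1>1/\tau_i$.

Suppose the algorithm outputs the correct route on $X$ and no round fails. Consider a round with $g_i\ne J_{v_i}$. Since the output is correct, $c_i\ne\bot$. There are two cases.

- If $g_i<J_{v_i}$, the first $g_i+1$ blocks of $Y_i$ are a prefix of $r_{v_i}$. So (a) exposes $c_i$.
- If $g_i>J_{v_i}$, then $c_i$ is light for $F_i$, because $\sigma_i$ consists of the first $J_{v_i}+1$ blocks. By (5), $c_i=F_i(\beta_{F_i}(\omega_i))$. The round does not fail, so (b) exposes $c_i$.

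Every mistake thus exposes a previously unexposed cell among the at most $t$ cells probed on $X$. Writing $E_i=(J_{v_i}-g_i)\bmod B$, we obtain
$$\Pr[\text{correct route}]\le\Pr[\text{at most $t$ of the $E_i$ are nonzero}]+k\delta. \tag{6}$$

**Step 5: the errors are almost uniform.** Fix $i<k$. The subtree variables $T_\nu$ of the level-$i$ nodes $\nu$ are mutually independent, and jointly independent of $G_i$. By (4),
$$\sum_\nu I(T_\nu;G_i,Z_i)=\sum_\nu I(T_\nu;Z_i\mid G_i)\le H(Z_i)\le\delta^2N_i .$$

The node $v_i$ is uniform and independent of $T$ and the seeds. Let $T'$ be an independent copy of a level-$i$ subtree's choices. The relative entropy of the first of the following tuples with respect to the second is then at most $\delta^2$:
$$(v_i,G_i,Z_i,T_{v_i}),\qquad (v_i,G_i,Z_i,T').$$
By Pinsker's inequality, their total variation distance is at most $\delta$.

The pair $(G_i,Z_i)$ is a function of $(T,\omega_{<i})$. By the claim in Step 3, conditional on $(T,\omega_{<i},v_i)$, the pair $(Y_i,J_{v_i})$ is generated from $T_{v_i}$ alone, by choosing a uniform leaf and uniform suffix bits. Apply this procedure to the last entry of both tuples. On $T'$ it produces, by Fact 5, a uniform pair independent of $(v_i,G_i,Z_i)$.

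Put $Q_i=(v_i,G_i,Z_i,Y_i)$, and let $U$ be an independent uniform element of $\mathbb Z_B$. We have shown that $(Q_i,J_{v_i})$ is within distance $\delta$ of $(Q_i',U)$ for some $Q_i'$ independent of $U$. Taking marginals, $Q_i$ is within $\delta$ of $Q_i'$. Hence $(Q_i,J_{v_i})$ is within $2\delta$ of $(Q_i,U)$.

Now $Q_i$ determines the process before round $i$, the query $X=\varphi_{v_i}(Y_i)$, and $J_{v_0},\dots,J_{v_{i-1}}$. It therefore determines $g_i$ and $E_0,\dots,E_{i-1}$. Consequently $(E_0,\dots,E_i)$ is within $2\delta$ of $(E_0,\dots,E_{i-1},U)$.

By induction, $(E_0,\dots,E_{k-1})$ is within $2k\delta$ of uniform on $\mathbb Z_B^k$. A uniform vector has at most $t$ nonzero entries with probability $V/D$. Together with (6), this proves (3). ∎

## 5. From fresh queries to members

The memory of an MMPHF may depend on the actual keys $x_v$, and not only on $T$. The next lemma bounds how much this helps. Its set $\mathcal I$ will consist of all leaves, except in the proof of Theorem 4.

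**Lemma 8.** Fix a deterministic $t$-probe algorithm on $m\le4N$ cells. Let $\mathcal I$ be a random set of leaves, independent of $T$ and the keys. Let $\mathcal M$ be a family of at most $2^{sn}$ memories, determined by $T$, $\mathcal I$ and $(x_v)_{v\notin\mathcal I}$.

Choose a memory from $\mathcal M$ with knowledge of all the keys. Let $K$ count the leaves $v\in\mathcal I$ for which the algorithm returns $\operatorname{rank}(v)$ on $x_v$. Then, for every $z\ge1$,
$$\mathbb E[K]\log z\le sn+z\theta N\log e.$$

*Proof.* For fixed $T$, let $\pi_v(M)$ be the probability that memory $M$ answers a fresh query for $v$ correctly. Put
$$\pi(T)=\max_M\frac1N\sum_v\pi_v(M),$$
with the maximum over all $m$-cell memories. A maximizer can be chosen as a function of $T$, so Lemma 6 gives $\mathbb E[\pi(T)]\le\theta$.

Condition on $T$, $\mathcal I$ and the keys outside $\mathcal I$. This fixes $\mathcal M$, and the remaining keys are independent fresh queries. For a fixed $M$, the number $K_M$ of them answered correctly satisfies
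$$\mathbb E[z^{K_M}]=\prod_{v\in\mathcal I}\big(1+(z-1)\pi_v(M)\big)\le e^{zN\pi(T)}.$$
Since $z^K\le\sum_{M\in\mathcal M}z^{K_M}$, Jensen's inequality bounds the conditional value of $\mathbb E[K]\log z$ by $sn+zN\pi(T)\log e$. Averaging over the conditioning finishes the proof. ∎

**Proposition 9.** Under (1), every scheme of accuracy $\alpha$ with $t$ probes satisfies
$$s\ge\alpha\log(D/V)-4.$$

*Proof.* We may assume $s\le w$ and $\theta<1$, since otherwise the claim is trivial. The memory then has at most $n\le2N$ cells.

Stop each query after $t$ probes. By averaging, fix a random tape for which the accuracy over the distribution of Section 3 is at least $\alpha$. Apply Lemma 8 with all leaves, all $\lfloor sn\rfloor$-bit memories, and $z=1/\theta$. There are fewer than $\sqrt n$ padding keys, so $\mathbb E[K]\ge\alpha n-\sqrt n$. Therefore
$$s\ge(\alpha-n^{-1/2})\big(\log(D/V)-2\big)-\log e .$$
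By (1), $\log D\le a\le(\log n)/8$, so $n^{-1/2}\log D<1/2$. As $\log e<3/2$, the claim follows. ∎

**Proof of Theorem 1.** In the main range, take $B=2^{\lceil2/\gamma\rceil}$, and let $k$ be the largest integer with $B^k\le w/L^3$. Then $a=O(L)$, $k\le L$ and $2^k\le w^{\gamma/2}$. For large $w$,
$$2akD=O(w/L)\le\gamma w\le\log(u/n),\qquad 4a2^k=O(Lw^{\gamma/2})\le\log n.$$
So (1) holds, and $\log D=L-O(\log L)$.

If $t\le k$, then $V\le(eBk/t)^t$. If $t>k$, then $V\le B^t$. In both cases $\log V=O(t\log(2+L/t))$. The function $t\log(2+L/t)$ increases with $t$, so it is at least $\log L$. Hence
$$\log(D/V)\ge L-O\big(t\log(2+L/t)\big), \tag{7}$$
and Proposition 9 gives the first assertion.

For the second, fix any constant $k>t$ and take $B=\lfloor(w/L^2)^{1/k}\rfloor$. Now $2akD=O(w/L)$ and $4a2^k=O(L)=o(\log n)$, so (1) holds. Since $V\le2^kB^t$,
$$s\ge(k-t)\log B-k-4=(1-t/k-o(1))L.$$
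The constant $k$ is arbitrary, which proves the assertion. ∎

**Proof of Corollary 3.** The upper bounds are Theorem 2 with $d=0$ and $d=L$. The lower bound in part 1 is Theorem 1 with $t=O(1)$.

For part 2, suppose the expected number of probes is at most $\bar t$. By Markov's inequality, the scheme has accuracy $1-\varepsilon/2$ with $t=\lfloor2\bar t/\varepsilon\rfloor+1$ probes. Theorem 1 gives
$$\varepsilon L/2\le O\big(t\log(2+L/t)\big).$$
Since $y\log(2+1/y)\to0$ as $y\to0$, this forces $t=\Omega(L)$, and so $\bar t=\Omega(L)$. ∎

**Proof of Theorem 4.** Use the main-range parameters above. By (7), there is a constant $c\in(0,1)$ such that $t\le cL$ implies $\log(1/\theta)\ge L/2$ for large $w$. We may assume $t\le cL$ and $s\le w$, since otherwise there is nothing to prove. Fix the random tape.

Put each leaf into $\mathcal I$ independently with probability $1/(2t)$. Keep the index, but overwrite the table entries of these leaves with $1^w$, which is not a key. Modify the algorithm so that, on reading $1^w$ from the table, it stops and returns that table position.

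For $v\in\mathcal I$, the modified algorithm is correct on $x_v$ whenever the original run reads the entry of no other leaf in $\mathcal I$. By a union bound, this has conditional probability at least $1/2$. Thus $\mathbb E[K]\ge N/(4t)$.

The overwritten table is determined by $\mathcal I$ and the keys outside $\mathcal I$. The index has at most $2^{sn}$ values, and the memory has at most $2n\le4N$ cells. Lemma 8 with $z=1/(\theta t)\ge1$ gives
$$\frac N{4t}\Big(\frac L2-\log t\Big)\le sn+\frac Nt\log e .$$
Since $n/2\le N\le n$ and $t\le L$, we obtain $st=\Omega(L)$. ∎

## 6. What remains open

In the main range, these results determine the leading term of the space for all query times from a sufficiently large constant up to $o(L)$. They also determine the order of the query time from $3\log L$ to $(1-\varepsilon)L$ bits per key.

A lower-order gap remains. For $\log L\ll t\ll L$, Theorem 2 saves $\Omega(t)$ bits per key relative to $L$, while Theorem 1 allows a saving of $O(t\log(L/t))$. We also do not determine the full trade-off outside the main range.
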